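\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\sm{\smallsetminus}
\def\cR{\mathcal R}
\def\cO{\mathcal O}

\title{Which knotted surfaces are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A closed surface in the 4-sphere is the link of an isolated singular point of a real algebraic subset of $\R^5$ if and only if its normal Euler number is zero. In particular, some embeddings of the Klein bottle are such links and others are not. The same number is an obstruction in every even codimension.
\end{abstract}
\maketitle

\section{Introduction}

Let a real algebraic set $V\subset\R^n$ contain the origin, and let all its other points near the origin be nonsingular and of one dimension.\footnote{A point is \emph{nonsingular} if the ideal of $V$ is generated there by functions with independent differentials. The set is not required to be a complete intersection.} A small sphere centered at the origin cuts $V$ in a closed smooth submanifold, the \emph{link}, whose isotopy type does not depend on the radius \cite{Mi}. A closed submanifold of $S^{n-1}$ isotopic to such a link is called \emph{algebraic}. The problem is to say which submanifolds are algebraic.

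Sullivan \cite{S} proved that a link has even Euler characteristic. By resolution of singularities it even bounds a compact manifold, and Akbulut and King \cite{AK2} showed that nothing else restricts it as an abstract manifold. For embedded manifolds the main result is their theorem that ``all knots are algebraic'' \cite{AK1}: the boundary of a compact submanifold of the sphere is algebraic if this submanifold has positive codimension and trivial normal bundle. This covers all orientable submanifolds of codimension two, hence all classical links. In codimension two the first case left open is that of nonorientable surfaces in $S^4$.

In this note I settle the problem for all closed surfaces in $S^4$, connected or not. \emph{A surface is algebraic exactly when its normal Euler number vanishes.} So the answer depends on the embedding. As far as I know, no restriction of this kind was known. There is none in the corresponding global problem: Banecki \cite{B1} has proved that every closed submanifold of $\R^n$ is isotopic to a nonsingular algebraic subset of $\R^n$.

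The restriction comes from the imaginary points of $V$, and its proof is short (Section \ref{sObs}). The converse takes Sections \ref{sSpan}--\ref{sAlg}.

\section{Normal Euler number of a smooth submanifold}\label{sEuler}

Let $K$ be a closed $c$-dimensional submanifold of the oriented sphere $S^{2c}$, and $\nu$ a generic normal vector field on $K$. At a zero of $\nu$ its derivative $\nu'$ maps the tangent space isomorphically onto the normal space. For a tangent basis $\tau_1,\dots,\tau_c$, the orientation of the sphere assigns a sign to the frame
\begin{equation}\label{frame}
\tau_1,\dots,\tau_c,\ \nu'\tau_1,\dots,\nu'\tau_c .
\end{equation}
This sign does not depend on the basis, so $K$ need not be orientable. The sum of the signs is the \emph{normal Euler number} $e(K)$. It is an isotopy invariant, it is additive over components, and a reflection changes its sign. On a connected $K$ one can prescribe the zeros of a normal field and their indices arbitrarily, provided the indices add up to $e(K)$.

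For an orientable surface $e(K)=0$. For a connected nonorientable surface of Euler characteristic $\chi$ the possible values are $2\chi-4,\,2\chi,\dots,4-2\chi$ (Whitney, Massey \cite{Mas}). In particular, $e$ is always even. For the projective plane it is $\pm2$, and for the Klein bottle it is $0$ or $\pm4$.

I shall need a model of the projective plane. Regard $S^4$ as the set of traceless symmetric $3\times3$ matrices $a$ with $\operatorname{tr}a^2=6$. The \emph{Veronese surface} is
$$P=\{3vv^{T}-1:\ v\in\R^3,\ |v|=1\}.$$
Consider the round balls $N_i=\{a_{ii}\le-1\}$, $i=1,2$. Since $a_{33}\le2$, they meet only at $p=\operatorname{diag}(-1,-1,2)\in P$, where they are tangent. A rotation of $S^4$ preserving $P$ interchanges them.

On $P$ we have $a_{11}=3v_1^2-1$. Hence $P$ touches $N_1$ from outside along the circle $v_1=0$. Near this circle the gradient lines of $a_{11}$ project $P$ onto a narrow band $B_1\subset\partial N_1$. At $v=(0,\cos\theta,\sin\theta)$ the core of $B_1$ has angular coordinate $2\theta$, and the band has the direction $(a_{12},a_{13})=(\cos\theta,\sin\theta)$. So $B_1$ is a \emph{standard} M\"obius band: its core is unknotted and it has one half-twist. Call the union of the gradient segments between $B_1$ and $P$ the \emph{plug}. The side of the plug, together with the part of $P$ outside the plug, is a disk in the complement of $N_1$. This disk is unknotted, since $a_{11}|_P$ has only one critical point off the circle $v_1=0$. The same holds for $N_2$.

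\section{How algebraicity restricts the Euler number}\label{sObs}

Let $V\subset\R^{2c+1}$ be an algebraic set whose irreducible components have dimension $c+1$, and let $\C V\subset\C^{2c+1}$ be its complexification. Let $S\subset\R^{2c+1}$ be a round sphere. Assume that $V\cap S$ is the disjoint union of a finite set and a closed manifold $K$, along which $V$ is nonsingular and transversal to $S$.

The cycles $S$ and $\C V$ have complementary dimensions. So each point $q$ of the finite set has a local intersection number $\iota(q)$. Such solitary real points of imaginary branches are given signs in this way in Viro's definition of the writhe of an algebraic knot \cite{V}.

\begin{thm}\label{obs}
With a sign depending only on $c$, one has $\pm e(K)+\sum_q\iota(q)=0$.
\end{thm}

\begin{proof}
The sphere bounds a ball and $\C V$ is a locally finite cycle, so their intersection number is zero. It remains to find the contribution of $K$.

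Extend a generic normal field $\nu$ of $K$ in $S$ to a map $S\to\R^{2c+1}$ supported near $K$. Move $S$ by $x\mapsto x+i\delta\nu(x)$, where $\delta>0$ is small. Near a point of $K$ the set $\C V$ is given by $g=0$, where $g=(g_1,\dots,g_c)$ consists of real polynomials with independent differentials. Write
$$g(x+i\delta\nu(x))=\alpha_\delta(x)+i\delta\beta_\delta(x).$$
As $\delta\to0$, the real map $(\alpha_\delta,\beta_\delta)$ tends in $C^1$ to $(g,dg(\nu))$. The zeros of this limit on $S$ are the zeros of $\nu$ on $K$. In the basis \eqref{frame} its differential is
$$\begin{pmatrix}0&G\\ G&*\end{pmatrix},$$
where $G$ is the invertible matrix with columns $dg(\nu'\tau_k)$. The determinant is $(-1)^c(\det G)^2$. Thus each zero of $\nu$ gives one transversal intersection point, whose sign is that of \eqref{frame} times a factor depending only on $c$. There are no other intersection points near $K$.
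\end{proof}

Restrictions of complex cycles to a real locus have served as obstructions in global approximation problems, see \cite{AK3,B2}. In the local problem the result is especially simple. For an isolated singular point take $S$ small and discard the components of $V$ which miss $S$. There are no solitary points, and we obtain:

\begin{cor}\label{nec}
An algebraic $c$-dimensional submanifold of $S^{2c}$ has normal Euler number zero.
\end{cor}

For example, the connected sum of two copies of $P$ is a Klein bottle with $e=\pm4$. It is not algebraic.

\section{Spanning a surface in the projective space}\label{sSpan}

If every component of a surface has $e=0$, then the surface bounds a 3-manifold in $S^4$, possibly one-sided (see \cite{GL,Ka}). If only the sum vanishes, there may be no such 3-manifold. The cone over $P$ shows what to do. Its link is $P\cup-P$, and these two antipodal components have opposite Euler numbers. I shall concentrate the Euler numbers in pairs of this kind.

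Let $\Lambda=\{(y,x):y\in\R P^4,\ x\in y\}$ be the tautological line bundle, that is, the blow-up of $\R^5$ at the origin. A \emph{membrane} is a triple $(M,W,\sigma)$ of the following kind.
\begin{itemize}
\item $M\subset\R P^4$ is a closed surface, possibly empty. Its preimage $\widetilde M\subset S^4$ is a disjoint union of surfaces $\pm P_1,\dots,\pm P_r$, where each $P_j$ is the image of $P$ under a M\"obius transformation.
\item $W\subset\R P^4$ is a smooth 3-dimensional submanifold with no boundary and no compact components. The set $M'=W\cap M$ is open in $M$, contains no component of $M$, and is two-sided in $W$.
\item $\sigma$ is a smooth section of $\Lambda|_W$, transversal to zero and vanishing exactly on $M'$.
\end{itemize}
Let $W_+$ be $W$ cut along $M'$. The map $\sigma/|\sigma|$ embeds $W_+$ in $S^4$, with $W_+\cap\widetilde M=\partial W_+$. The two sides of $M'$ go to antipodal places.

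For a compact polyhedron $Z\subset W$ take a regular neighborhood $N$ of its preimage in $W_+$. Remove $N\cap\widetilde M$ from $\widetilde M$, add the frontier of $N$ in $W_+$, and round the corners. This gives a closed surface $K(Z)\subset S^4$. Up to isotopy, it is $\widetilde M$ pushed slightly off itself, with the part along $W_+$ replaced by the frontier of a regular neighborhood of $M'\cup Z$.

\begin{lem}\label{span}
A closed surface $K\subset S^4$ with $e(K)=0$ is isotopic to $K(Q)$ for some membrane and some compact polyhedron $Q\subset W$.
\end{lem}

\begin{proof}
The Euler numbers of the components are even. So there is a normal field $\nu$ with $r$ zeros of index $2$, $r$ zeros of index $-2$, and no others. On a small disk $\Delta$ around each zero let it have the form $z^2$ or $\bar z^2$.

Let $E$ be the exterior of a tubular neighborhood of $K$, so that $\partial E$ is a circle bundle over $K$. Outside the disks $\nu$ gives a section of this bundle. In each solid torus $\Delta\times S^1$ close it up by the M\"obius band $\{(sz,z^{\pm2}):|z|=1,\ 0\le s\le1\}$. We get a closed surface $F\subset\partial E$.

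Let $\xi\in H^1(E;\Z/2)$ be the linking number with $K$. Its restriction to $\partial E$ and the class dual to $F$ agree on the fibers. Hence their difference comes from a class on $K$, dual to a system of curves missing the disks. Give $\nu$ a full turn across each of these curves. This makes sense also for a one-sided curve, because the tangent and normal bundles of $K$ have the same orientation character. Now $F$ is dual to $\xi|_{\partial E}$. So $F$ is the regular zero set of a section, over $\partial E$, of the line bundle defined by $\xi$. Extend the section generically over $E$, discard the closed components of its zero set, and join $F$ to $K\sm\bigcup\Delta$ by normal segments.

The result is a compact 3-manifold $U_0$ outside the $2r$ balls $\Delta\times D^2$. It is bounded by $K\sm\bigcup\Delta$ and by one standard M\"obius band on the boundary of each ball. There are $r$ bands of each handedness. The complement of $U_0$ and the balls is connected, by Alexander duality. Join the balls by thin tubes in this complement, so as to form one ball. The complementary ball $X$ contains $U_0$.

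We now build a second copy of $X$. Using orientation-preserving M\"obius transformations, place $r$ copies $(P_j,N_1^j,N_2^j)$ of $(P,N_1,N_2)$ in disjoint small balls of an open hemisphere. Join the $2r$ balls $N_1^j$ and $-N_2^j$ into one ball $X'$ by thin tubes along generic arcs. Choose the arcs in the complement of all $\pm P_j$ and $\pm N_i^j$. Then $X'\cap-X'$ consists only of the points of tangency $\pm p_j$. The antipodal map reverses the orientation of $S^4$, so $\partial X'$ also carries $r$ standard bands of each handedness. The disks of Section \ref{sEuler} cap their boundaries outside $X'$.

Both $(S^4,X)$ and $(S^4,X')$, with their bands and disks, are connected sums of $2r$ simple models. Each model is a ball in $S^4$ with a standard band on its boundary, the edge of which bounds an unknotted disk outside the ball. Hence an orientation-preserving diffeomorphism of $S^4$ takes the first configuration to the second. It preserves the isotopy class of $K$, because $K$ lies in a ball. Let $U$ be the image of $U_0$ together with the plugs. Then $U\cap\widetilde M$ is a union $B$ of M\"obius bands, and $K$ has become $(\widetilde M\sm B)\cup\overline{\partial U\sm B}$.

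Near $P_j$, the manifolds $U$ and $-U$ leave $P_j$ along $-\operatorname{grad}a_{11}$ and $-\operatorname{grad}a_{22}$ respectively. They come close to each other only near $p_j$, where these directions are opposite. After a small adjustment there, they lie near $P_j$ on opposite sides of $P_j$ in one smooth hypersurface. This hypersurface is the product of an interval and a neighborhood of the two bands in $P_j$. Elsewhere $U$ and $-U$ are disjoint.

Let $Q$ be the image of $U$ in $\R P^4$. Let $W$ be the union of the images of these products with a slight open enlargement of $Q$. Take $\sigma(y)$ to be a positive multiple of the lift of $y$ which lies in the enlarged $U$. On the products take it to be the interval coordinate, positive toward $U$, times the lift near $P_j$. These choices agree in direction, so they can be patched. We obtain a membrane with $K(Q)$ isotopic to $K$.
\end{proof}

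\section{Spines}\label{sSpine}

The polyhedron $Q$ has boundary, so it cannot be made algebraic. Following Akbulut and King \cite{AK2,AK1}, I replace it by a union of spheres and circles.

Let $\Theta\cong S^1\times S^2$ be the hypersurface $(|y|^2+3)^2=16(y_1^2+y_2^2)$ in $\R^4$. Mark on it a round circle $S^1\times\{\mathrm{pt}\}$ and two disjoint round spheres $S$, $S'$ of the form $\{\mathrm{pt}\}\times S^2$. \emph{Adding a handle} to $W$ means taking its connected sum with a small similar copy of $\Theta$ in an affine chart, away from $M$. The sum is taken at a point of $S'$ off the marked circle. The section $\sigma$ extends over the handle without zeros.

\begin{lem}\label{spine}
After adding handles to $W$, the surface $K(Q)$ is isotopic to $K(Z)$, where $Z=C\cup\bigcup_vZ_v$ and:
\begin{enumerate}
\item $C$ is the union of the marked circles and the $Z_v$ are smooth spheres. Together with $M'$ they are in general position in $W$.
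\item For each $v$ there is a union $S_v$ of marked spheres of type $S$, disjoint from $Z_v$, such that $Z_v\cup S_v$ bounds a compact region $R_v\subset W$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $W$ has dimension three, we may work piecewise linearly and round the corners afterwards. Triangulate $W$ so that $M'$ and $Q$ are full subcomplexes. For a vertex $v$ of $Q$ let $t_v$ be its barycentric coordinate. Put $R_v=\{t_v\ge1/10\}$ and $Z_v=\partial R_v$. These spheres and $M'$ cross like coordinate planes. The union of the balls $R_v$ is a regular neighborhood of $Q$.

The spheres divide this union into chambers, one for each simplex of $Q$. In the chamber of a simplex, $t_v\ge1/10$ for its vertices and $t_v\le1/10$ for the other vertices of $Q$. The chamber is a star-shaped neighborhood of the barycenter of the simplex. Hence it is a ball, which $M'$ either misses or cuts into two balls. Thus $K(\bigcup Z_v)$ consists of $K(Q)$ and the boundaries of finitely many disjoint balls in $W\sm M'$.

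No component of $W\sm M'$ lies in a compact subset of $W$, since neither $W$ nor $M'$ has compact components. So one can walk from each ball to the outside of $\bigcup R_v$, crossing the spheres $Z_v$ but not $M'$. Choose crossing points forming a tree whose vertices are the balls and the outside, the latter counted as one vertex.

At each crossing point add a handle, matching the sphere $Z_v$ through this point with $S'$. Replace $Z_v$ by $Z_v\#S'$ and include $S$ in $S_v$. Add to $R_v$ the adjacent half of $\Theta$ between $S'$ and $S$. Add the whole handle to the other regions which contained the crossing point. Then (1) and (2) hold.

The complement of a neighborhood of $S'$ and the marked circle in $\Theta$ is $D^2\times[0,1]$. So in the complement of a regular neighborhood of $M'\cup Z$, the two pieces adjacent to a crossing point are replaced by their boundary connected sum. The balls are now attached to the outside piece in the pattern of a tree. Retracting them one by one gives an isotopy from $K(Z)$ to $K(Q)$.
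\end{proof}

\section{Real algebraic realization}\label{sAlg}

We want an algebraic 3-manifold in $\Lambda$ which meets the zero section along $M\cup Z$. The hypersurface $W$ may be one-sided, and then it has no defining function. To get around this I pass to the eigenvalues of a symmetric matrix, a device going back to Nash \cite{N}. The eigenvalues are all real, so forgetting them afterwards creates no solitary points. (Such projections are called real fibered in \cite{KS}.)

Let $\cR$ be the ring of regular functions on $\R P^4$, see \cite{BCR}. A partition of unity and the Weierstrass theorem give the following principle. If a smooth function is locally a combination, with smooth coefficients, of elements of an ideal of $\cR$ or $\cR[\lambda]$, then on compact sets it is a $C^\infty$ limit of elements of this ideal. Local computations below are made in rings of analytic germs, which are faithfully flat over the algebraic local rings.

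Take a membrane and $Z$ as in Lemma \ref{spine}. Let $T$ be the union of $C$ and the marked spheres of type $S$. It is algebraic, and $W$ coincides near $T$ with copies of $\Theta$. Let $R$ be a compact neighborhood in $W$ of $T$ and all the $R_v$.

The surface $M$ is nonsingular algebraic, with components biregular to $\R P^2$. Indeed, let $F$ be a sum of squares vanishing on $S^4$ exactly along $P_j$. Then the even function $F(y)F(-y)$ defines the image of $P_j$. For a regular function $g$ on $S^4$, the even function
$$\frac{F(-y)g(y)+F(y)g(-y)}{F(y)+F(-y)}$$
agrees with $g$ to first order along $P_j$. So local equations of $P_j$ and regular functions on it descend to $\R P^4$.

\subsection*{The hypersurface}
Near $R$ the hypersurface $W$ is the regular zero set of a section of a line bundle $L$. Since $M'$ is two-sided in $W$, the bundle $L$ restricts on $M'$ to the determinant of the normal bundle of $M$. On each component of $M$ this determinant is the tautological bundle of $\R P^2$. So $L$ extends to a neighborhood of $R\cup M$. Extend the section too, by multiplying it by a cutoff function equal to $1$ near $R$. The result $b_0$ vanishes on $M$.

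Embed $L$ in a trivial bundle $\R^k$ so that it is constant near $T$ and is a regular subbundle over $M$. Let $A_0$ be the orthogonal projector onto $L^\perp$, and regard $b_0$ as a map to $\R^k$. On a neighborhood $\Omega$ of $R\cup M$, approximate $A_0$ by a symmetric matrix $A$ over $\cR$ and $b_0$ by $b\in\cR^k$, with
$$A=A_0,\qquad b=0\qquad\text{on }M\cup T.$$
For this, apply the principle above to $b_0$ and to the difference between $A_0$ and a regular extension of $A_0|_{M\cup T}$. It applies along $M$ because $M$ is nonsingular. It applies near $T$ because there $A_0$ is constant and $b_0$ is divisible by the equation of $\Theta$.

Put
$$\cO=\cR[\lambda]\big/\big(\det(A-\lambda),\ \operatorname{adj}(A-\lambda)\,b\big),$$
and let $Y\subset\R P^4\times\R$ be the compact set defined by these equations. Over $\Omega$ the matrix $A$ has a simple eigenvalue $\lambda_0(y)$ close to $0$, and its other eigenvalues are close to $1$. Identify the sheet $\lambda=\lambda_0(y)$ with $\Omega$. Note that $\lambda_0=0$ on $M\cup T$. On this sheet the equations generate the same ideal as $f=\langle n,b\rangle$, where $n$ is a local unit eigenvector. Thus $Y$ contains $M\cup T$, and near $R$ it is a smooth hypersurface close to $W$.

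\subsection*{The spine}
For each $v$ choose a smooth function on $\R P^4\times\R$ which equals $1$ outside a small neighborhood of $R_v\times0$ and has on $W\times0$ the regular zero set $Z_v\cup S_v$. These functions can be chosen before $A$ and $b$. Approximate each by an element $h_v$ of the ideal $I(S_v\times0)\subset\cR[\lambda]$. The zero set of $h_v$ on $Y$ consists of $S_v$ and a sphere close to $Z_v$.

General position is stable. So, after a small isotopy fixed on $M\cup T$, we may assume that $Y$ coincides with $W$ near $R$ and that this sphere is $Z_v$. The isotopy class of $K(Z)$ does not change.

The ideal $J_v=(h_v\cO:I(S_v\times0)\cO)$ is generated by $h_v$ near $Z_v$. It is the unit ideal at all other points of $Y$, since near $S_v$ the function $h_v$ generates the ideal of $S_v$. Let $\gamma$ be the sum of the squares of generators of $I(C\times0)$, and put
$$J=I(M\times0)\cdot\gamma\cdot\prod_vJ_v^2\subset\cO.$$
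The zero set of $J$ is $M\cup Z$.

Along $R$ the ideal $J$ is locally principal. Its local generators can be taken to be a local equation of $M'$ times a nonnegative function. Hence $\sigma$ identifies the corresponding line bundle on $R$ topologically with the dual of $\Lambda$. The module $\operatorname{Hom}_\cO(J,\cO^5)$ is finitely generated, and its formation commutes with localization. So we can write this identification as a combination of generators with smooth coefficients, and approximate the coefficients. This gives an $\cO$-linear map $\varphi:J\to\cO^5$ with the following property. If $g$ is a local generator of $J$ at a point of $R$, and $u$ is a local unit section of $\Lambda$, then $\langle\varphi(g),u\rangle\ne0$, and
\begin{equation}\label{graph}
\sigma_1=\frac{g}{\langle\varphi(g),u\rangle}\,u
\end{equation}
is a positive multiple of $\sigma$ outside $M\cup Z$. The section $\sigma_1$ does not depend on $g$ or $u$.

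\subsection*{The singularity}
Let
$$\widetilde V=\{(y,\lambda,x):\ (y,\lambda)\in Y,\ x\in y,\ g=\langle\varphi(g),x\rangle\text{ for all }g\in J\}.$$
Equations of this shape are familiar from unprojection \cite{KM}. Let $V\subset\R^5$ be the union of the origin and the image of $\widetilde V$ under $(y,\lambda,x)\mapsto x$.

\begin{thm}\label{main}
A closed smooth surface $K\subset S^4$ is the link of an isolated singular point of a real algebraic subset of $\R^5$, up to isotopy, if and only if $e(K)=0$.
\end{thm}

\begin{proof}
Necessity is Corollary \ref{nec}. If $e(K)=0$, then $K$ is isotopic to $K(Z)$ by Lemmas \ref{span} and \ref{spine}, and we construct $V$ as above. Three things remain to be checked:
\begin{enumerate}
\item near $x=0$ the equations of $\widetilde V$ define a nonsingular 3-manifold;
\item $V$ is algebraic, and nonsingular in a punctured neighborhood of $0$;
\item the link of $V$ is $K(Z)$.
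\end{enumerate}
The map $\widetilde V\to\R^5$ is proper, and its fiber over $0$ is $M\cup Z$. So for small $x$ we need only look near $M\cup Z$, on the sheet $\lambda=\lambda_0(y)$.

(1) Over $R$ the equations define the graph of the section \eqref{graph} over $W$. At a point of $M\sm Z$ choose coordinates on $\Omega$ in which $M=\{w_1=w_2=0\}$. Here $J=(w_1,w_2)$, and $f=w_1z_2-w_2z_1$ for some analytic germs $z_1,z_2$. Write $x=tu$, and let the germ $\alpha_i$ represent $\langle\varphi(w_i),u\rangle$. Since $\varphi$ is linear, $w_1\alpha_2-w_2\alpha_1=af$ for some germ $a$. Since $w_1,w_2$ is a regular sequence, it follows that $\alpha_i=az_i+dw_i$ for some germ $d$. The equations $w_i=t\alpha_i$ become
$$(1-td)\,w_i=t\,az_i,\qquad i=1,2.$$
For small $t$ they have independent differentials, and $f$ lies in the ideal which they generate. So $\widetilde V$ is nonsingular here and meets $\{t=0\}$ transversally along $M$.

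(2) Let $\cR'$ be the ring of regular functions on $\R^5\sm0$. Taking $y$ to be the line through $x$ makes it an $\cR$-algebra. The equations of $\widetilde V$ define a quotient $\mathcal B$ of $\cR'[\lambda]/(\det(A-\lambda))$, which is finite over $\cR'$. Let $I$ be the kernel of $\cR'\to\mathcal B$. A point $x$ is a zero of $I$ exactly when the fiber of $\mathcal B$ at $x$ is nonzero. This means that the equations have a complex solution $\lambda$. But $\lambda$ is an eigenvalue of a real symmetric matrix, so it is real. Hence the zero set of $I$ is $V\sm0$, and $V$ is algebraic.

For small $x\in V\sm0$ the only solution is the simple eigenvalue $\lambda_0(y)$, so the fiber of $\mathcal B$ is $\R$. By Nakayama's lemma, $\cR'_x/I_x\to\mathcal B_x$ is an isomorphism. By (1) this is a regular local ring of dimension three. Thus $I_x$ is generated by two functions with independent differentials, and $V$ is nonsingular at $x$.

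(3) Rescale $V\cap\{|x|=\varepsilon\}$ to the unit sphere. Away from $Z$ it tends smoothly to $\widetilde M$ as $\varepsilon\to0$, by the transversality in (1). Over $R$ it is the surface $\{|\sigma_1|=\varepsilon\}$ in $W_+$. The function $|\sigma_1|$ is semialgebraic and vanishes exactly on $M'\cup Z$. So for small $\varepsilon$ this level is the frontier of a regular neighborhood of $M'\cup Z$, see \cite{D}. This is the description of $K(Z)$ given in Section \ref{sSpan}.
\end{proof}

\section{Other dimensions}

Corollary \ref{nec} gives nonalgebraic knots in every even codimension $c\ge4$. Embed a closed connected nonorientable $c$-manifold in $S^{2c}$. Introduce two local double points, so that the normal Euler number changes by $4$. Since the manifold is nonorientable, the Whitney trick removes these points by a regular homotopy, which preserves the Euler number (compare \cite{Mah}). At least one of the two embeddings has $e\ne0$. Thus every such manifold, even one which bounds, has a nonalgebraic embedding in $S^{2c}$.

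Sufficiency is proved here only for surfaces in $S^4$. I do not know whether a bounding $c$-manifold in $S^{2c}$ with $e=0$ is always algebraic. Nor do I know whether a sphere of dimension greater than four contains a nonalgebraic submanifold of codimension two.

\end{document}
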